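\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\rH{\mathrm{H}}
\def\an{\mathrm{an}}
\def\dR{\mathrm{dR}}
\def\HN{\mathrm{HN}}
\def\DR{\mathrm{DR}}
\def\ulM{\underline{\mathrm{M}}}

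\begin{document}
\title[Overconvergence of vector bundles]{Overconvergence of vector bundles and Hodge cohomology with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector bundle on the special fiber of a smooth affine scheme over $k[[t]]$ lifts to the associated affinoid space, and the lift is overconvergent.
We determine how far it overconverges, for $K$-theory classes and for bundles of rank larger than the dimension, when the affine scheme is the complement of a smooth ample divisor in a smooth projective family and $k$ is algebraic over $\Q$.
This answers a non-archimedean counterpart of Griffiths' problem of measuring the transcendence of an analytic cycle by its Hodge type.
In the first part, we construct obstruction classes from Hodge cohomology with rational modulus, prove a Hasse--Arf theorem for them, and compute them through the Gauss--Manin connection.
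In the second part, we show that they are the only obstructions.
For a sufficiently ample divisor, the radius turns out to be the first slope of a Newton polygon formed from the Hodge components of the Chern character.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Grauert's Oka principle \cite{Gra}, every topological complex vector bundle on a smooth complex affine variety carries a holomorphic structure.
No condition of Hodge type appears, although such a condition is necessary for the bundle to be algebraic.
Griffiths \cite{Gri72} and Cornalba--Griffiths \cite{CG} proposed to look for the missing Hodge theory at infinity: the Hodge type of a class should govern how transcendental a bundle or a cycle representing it has to be.

There is a parallel situation over a non-archimedean field, with the special fiber in the role of the underlying topological space.
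A vector bundle on the special fiber of a smooth affine formal scheme always lifts to the affinoid generic fiber, again with no condition of Hodge type.
However, this affinoid is only a bounded part of the affine variety.
By approximation \cite{Elk}, the lift extends a little further, but the argument does not tell us where it stops.
In the present paper, we find the exact point at which it stops.

\medbreak

Let $k$ be an algebraic extension of $\Q$, and put $R=k[[t]]$ and $K=k((t))$.
Let $\cX$ be a connected smooth projective $R$-scheme of relative dimension $d\geq 1$, let $\cD\subset\cX$ be an ample divisor which is smooth over $R$, and put $\cU=\cX-\cD$.
We write $X$, $D$, $U$ for the special fibers.
The rigid space $\cU_K^{\an}$ is the increasing union of the affinoids
\[
V_r=\{x\in\cX_K^{\an}\mid |s(x)|\geq |t|^r\}\qquad(r\in\Q_{\geq0}),
\]
where $s$ is an equation of $\cD$ near the specialization of $x$.
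Lifting of vector bundles identifies $K_0(U)$ with $K_0(V_0)$ (Lemma \ref{lem:V0}).
We define the \emph{radius of overconvergence} of $\xi\in K_0(U)$, on a logarithmic scale, by
\[
\rho(\xi)=\sup\{r\mid \xi\text{ lies in the image of }K_0(V_r)\to K_0(V_0)\}.
\]
For a bundle of rank $>d$, extending its class is the same as extending its lift as a bundle (Remark \ref{rem:bundles}).

\begin{question}\label{q:main}
Can $\rho(\xi)$ be read off from the Hodge theory of the Chern character of $\xi$?
\end{question}

To state the answer, consider the free $R$-module $\cH^n=\rH^n(\cX,\Omega^\bullet_{\cX/R}(\log\cD))$ with its Hodge filtration $F$ and its Gauss--Manin connection.
A class $\alpha\in F^q\rH^{2q}_{\dR}(U)$ is the value at $t=0$ of a unique horizontal section $\widetilde\alpha\in\cH^{2q}$.
We measure how $\widetilde\alpha$ leaves $F^q$ by the numbers
\[
\nu_i(\alpha)=\sup\{n\mid \widetilde\alpha\in F^{q-i+1}\cH^{2q}+t^n\cH^{2q}\}\in\Z_{\geq1}\cup\{\infty\}\qquad(1\leq i\leq q).
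\]
Thus $\nu_1(\alpha)$ is the length of the Hodge locus of $\alpha$ in $\Spec R$.
The answer is simplest under the condition
\begin{equation}\label{eq:V}
\rH^b(X,\Omega^a_X(mD))=0\quad\text{for all }a\geq0\text{ and }b,m\geq1,\tag{V}
\end{equation}
which holds when $\cO(D)$ is a sufficiently high power of an ample line bundle.

\begin{theorem}\label{main-1}
Assume \eqref{eq:V}.
Then, for any $\xi\in K_0(U)$, we have
\[
\rho(\xi)=\min_{1\leq i\leq q}\frac{\nu_i(\ch_q\xi)}{i},
\]
where the minimum is taken over both $i$ and $q$.
\end{theorem}

Without \eqref{eq:V}, the radius depends on finer data than the filtered connection $\cH^*$.
For each real number $r>0$, we will define what it means for $\alpha$ to be \emph{$r$-Hodge} (Definition \ref{def:rHodge}).
Roughly, $\alpha$ has to stay in $F^q$ when the coefficient of $t^j$ is allowed poles of order less than $j/r$ along $\cD$, on top of logarithmic ones.
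The $j$-th graded piece of the obstruction theory is
\begin{equation}\label{eq:MOmega}
\rH^{q+1}\bigl(X,\Omega^{q-1}_X(\log D)((\lceil j/r\rceil-1)D)\bigr)
=\rH^{q+1}\bigl((X,\tfrac jrD),\ulM\Omega^{q-1}\bigr),
\end{equation}
a Hodge cohomology group with modulus.
Let $\mu\geq1$ be an integer such that
\begin{equation}\label{eq:mu}
\rH^{q+1}(X,\Omega^{q-1}_X(\log D)(mD))=0\quad\text{for all }q\geq1\text{ and }m\geq\mu.
\end{equation}
It exists by Serre vanishing.

\begin{theorem}\label{main-2}
Let $\xi\in K_0(U)$, and put $\nu(\xi)=\min_{q\geq1}\nu_1(\ch_q\xi)$.
\begin{enumerate}
\item (Criterion)
For any real $r>0$, we have $\rho(\xi)>r$ if and only if $\ch_q\xi$ is $r$-Hodge for all $q\geq1$.
\item (Hasse--Arf theorem)
If $\rho(\xi)$ is finite, then it is a rational number with denominator at most $\mu$.
\item (Comparison with the Hodge locus)
We have $\nu(\xi)/\mu\leq\rho(\xi)\leq\nu(\xi)$.
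In particular, $\xi$ extends to every $V_r$ if and only if $\widetilde{\ch_q\xi}\in F^q\cH^{2q}$ for all $q$.
\end{enumerate}
\end{theorem}

These statements are integral: there is no need to replace $\xi$ by a multiple.
The bounds in (2) and (3) are attained.
For instance, a line on a surface of degree $e\geq4$ in $\PP^3$ has radius $1/(e-3)$ in a general pencil, if $\cD$ is a plane section (Example \ref{ex:line}).

\subsection{Overview of the proof}

The radius $r=1$ has a geometric meaning.
Blow up $\cX$ along $D$, and let $Y\cong X$ be the strict transform of the special fiber.
The tube of $Y$ is the region $|s|>|t|$.
Since $Y$ is a smooth divisor in a regular scheme, Goodwillie's theorem expresses the obstruction to lifting a class from $K_0(Y)$ to the infinitesimal neighborhoods of $Y$ in terms of differential forms.
A class which lifts to all of them need not be known to algebraize on a projective scheme, but pro-cdh descent shows that it does give a class on any affinoid inside the tube.

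An arbitrary rational radius $a/b$ is brought to $1$ by extracting an $a$-th root of $\cD$ and a $b$-th root of $t$.
Pulling forms back to this cover and taking traces changes the condition on poles slightly, but the change is absorbed by an arbitrarily small variation of the radius.
The trace also multiplies $\xi$ by an integer, which we remove by using two radii whose covers have coprime degrees.

\subsection{Relation with earlier work}

The infinitesimal lifting of cycle classes was studied by Green--Griffiths \cite{GG}.
Bloch--Esnault--Kerz \cite{BEKa} and Morrow \cite{Mor} proved the formal part of Grothendieck's variational Hodge conjecture in equal characteristic (the latter for $k$ algebraic over $\Q$), and the $p$-adic case is treated in \cite{BEKb} and \cite{AMMN}.
Our Proposition \ref{prop:formal} is Morrow's argument, applied to a divisor whose normal bundle need not be trivial.
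These works concern classes which remain Hodge, whereas Theorems \ref{main-1} and \ref{main-2} measure what survives for the classes which do not.
We know of no earlier determination of $\rho(\xi)$, although the case of line bundles is accessible by the exponential.

The passage from infinitesimal neighborhoods to affinoids (Proposition \ref{prop:alg}) belongs to the continuous $K$-theory of Kerz--Saito--Tamme \cite{KST19}.
Together with the works just mentioned, it gives bundles on the whole of $\cU_K^{\an}$ for classes which remain Hodge on $\cX$; we record this in \S\ref{subsec:infinite}.
For a homotopy-theoretic approach to bundles on rigid Stein spaces, see \cite{Sig}.

The groups \eqref{eq:MOmega} were introduced by Kelly--Miyazaki \cite{KM} and extended to rational divisors by Koizumi \cite{Koi}; we follow the notation of Koizumi--Miyazaki--Saito \cite[\S7.1]{KMS}.
The technique of perturbing a rational modulus, clearing its denominator and returning by a trace is used for modulus sheaves in \cite[\S\S8--9]{KMS}.

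We do not address the original problem over $\mathbb{C}$.
Nor do we determine the exact radius in mixed characteristic, or for bundles of rank $\leq d$ as opposed to their classes.

\subsection*{Notation and conventions}

We keep the notation introduced above.
Cohomology is taken in the Zariski topology, and $K$-theory is non-connective $K$-theory of perfect complexes.
For a complex $C$, we write $C^{\geq q}$ for its stupid truncation.
For an $R$-scheme $\cZ$ of finite type, $\Omega^1_{\cZ}$ denotes the quotient of $\Omega^1_{\cZ/k}$ by the submodule generated by the elements $dh-h'\,dt$ with $h\in R$, and $\Omega^\bullet_{\cZ}$ is the resulting de Rham complex.
Thus $\Omega^1_\cX$ is locally free of rank $d+1$.

We use freely that the Hodge spectral sequence of $\Omega^\bullet_{\cX/R}(\log\cD)$ degenerates at $E_1$, and that its terms are free and commute with base change \cite{Del68}, \cite{Del71}.
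In particular, $F^q\rH^n_{\dR}(U)=\rH^n(X,\Omega^{\geq q}_X(\log D))$.

\part{Hodge classes with modulus}

\section{Construction of the obstruction classes}

\subsection{De Rham complexes with modulus}

We put
\[
\Lambda=\Omega^\bullet_\cX(\log(\cD+X)),\qquad W=\bigcup_{m\geq0}\Lambda(m\cD).
\]
Each $t^j\Lambda(m\cD)$ is a subcomplex of $W$.
Since $\cD$ is flat over $R$, we have
\begin{equation}\label{eq:flat}
\Lambda(m\cD)\cap tW=t\Lambda(m\cD).
\end{equation}

\begin{definition}
Let $r>0$ be a real number.
For $j\geq1$, let $m_j=m_j(r)=\lceil j/r\rceil-1$ be the largest integer $m$ with $rm<j$.
We put $m_0=0$, and we also allow $r=\infty$, with $m_j(\infty)=0$ for all $j$.
Define subcomplexes of $W$ by
\begin{gather*}
I_r=\sum_{j\geq1}t^j\Lambda(m_j\cD),\\
N_r=\Omega^\bullet_\cX+I_r,\qquad M_r=\Omega^\bullet_\cX(\log\cD)+I_r,\qquad L_r=\Lambda+I_r.
\end{gather*}
For $n\geq1$, their images in $W/t^nW$ are denoted by $I_{r,n}$, $N_{r,n}$, $M_{r,n}$, $L_{r,n}$.
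These are complexes of sheaves on $X$ which depend only on $n$ and $m_1,\dots,m_{n-1}$.
\end{definition}

The sequence $(m_j)$ is non-decreasing.
Hence \eqref{eq:flat} gives, by induction on $j$,
\begin{equation}\label{eq:filtration}
L_r\cap t^jW=\sum_{i\geq j}t^i\Lambda(m_i\cD),\qquad
\frac{L_r\cap t^jW}{L_r\cap t^{j+1}W}=\frac{t^j\Lambda(m_j\cD)}{t^{j+1}\Lambda(m_j\cD)}.
\end{equation}
We write $\mathrm{gr}^j_r$ for the last quotient.
In particular, the quotients of $N_{r,n}\subset M_{r,n}\subset L_{r,n}$ by $I_{r,n}$ are
\begin{equation}\label{eq:three}
\Omega^\bullet_X\ \subset\ \Omega^\bullet_X(\log D)\ \subset\ \Lambda/t\Lambda=\Omega^\bullet_X(\log D)\oplus\bigl(\dlog t\wedge\Omega^{\bullet-1}_X(\log D)\bigr).
\end{equation}

\begin{lemma}\label{lem:graded}
For $j,q\geq1$, there is a quasi-isomorphism
\[
(\mathrm{gr}^j_r)^{\geq q}\to\Omega^{q-1}_X(\log D)(m_jD)[-q].
\]
\end{lemma}

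\begin{proof}
Put $C=\Omega^\bullet_X(\log D)(m_jD)$.
A section of $\mathrm{gr}^j_r$ of degree $a$ is uniquely of the form $t^j(\omega+\dlog t\wedge\eta)$ with $\omega\in C^a$ and $\eta\in C^{a-1}$, and the differential is $(\omega,\eta)\mapsto(d\omega,j\omega-d\eta)$.
Consider the map which sends $(\omega,\eta)$ to $\eta$ in degree $q$.
It is surjective, and its kernel is a shifted cone of the multiplication by $j$ on $C^{\geq q}$, which is acyclic.
\end{proof}

\subsection{The obstruction classes}

For the rest of Part 1, we fix $q\geq1$ and $\alpha\in F^q\rH^{2q}_{\dR}(U)$.

\begin{definition}\label{def:rHodge}
We write $\ob_{r,n}(\alpha)\in\rH^{2q+1}(X,I_{r,n}^{\geq q})$ for the image of $\alpha$ under the connecting map of
\[
0\to I_{r,n}^{\geq q}\to M_{r,n}^{\geq q}\to\Omega^{\geq q}_X(\log D)\to0.
\]
We say that $\alpha$ is \emph{$r$-Hodge} if $\ob_{r,n}(\alpha)=0$ for all $n\geq1$.
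\end{definition}

If $r'\leq r$, then $M_r\subset M_{r'}$, so $\ob_{r,n}(\alpha)=0$ implies $\ob_{r',n}(\alpha)=0$.

\begin{lemma}\label{lem:finite}
Let $r<\infty$ and $n>r\mu$.
Then $\alpha$ is $r$-Hodge if and only if $\ob_{r,n}(\alpha)=0$.
\end{lemma}

\begin{proof}
For $j\geq n$ we have $m_j\geq\mu$, so $\rH^{2q+1}(X,(\mathrm{gr}^j_r)^{\geq q})=0$ by Lemma \ref{lem:graded} and \eqref{eq:mu}.
Therefore $\rH^{2q+1}(X,I_{r,n'}^{\geq q})\to\rH^{2q+1}(X,I_{r,n}^{\geq q})$ is injective for $n'\geq n$.
The claim follows because the obstruction classes are compatible with these transition maps.
\end{proof}

\section{Properties of the obstruction classes}

The goal of this section is the following result.

\begin{theorem}\label{thm:hodge}
There is a number $h(\alpha)\in(0,\infty]$ such that, for real $r>0$, the class $\alpha$ is $r$-Hodge if and only if $r<h(\alpha)$.
It has the following properties:
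\begin{enumerate}
\item If $h(\alpha)$ is finite, then it is rational with denominator at most $\mu$.
\item We have $\nu_1(\alpha)/\mu\leq h(\alpha)\leq\nu_1(\alpha)$.
\item If \eqref{eq:V} holds, then $h(\alpha)=\min_{1\leq i\leq q}\nu_i(\alpha)/i$.
\end{enumerate}
\end{theorem}

\subsection{Pole order and the Hodge filtration}

We write $\overline\Lambda=\Omega^\bullet_{\cX/R}(\log\cD)$.
The next lemma is a variant of the comparison between the Hodge filtration and the pole order filtration, due to Griffiths \cite{Gri69} and Deligne \cite[II.3]{Del70}.

\begin{lemma}\label{lem:pole}
Let $m,p\geq0$.
\begin{enumerate}
\item The inclusion $\overline\Lambda\to\overline\Lambda(m\cD)$ is a quasi-isomorphism, and so is its reduction modulo any power of $t$.
\item Suppose that $m=0$ or that \eqref{eq:V} holds. Then, for $i>p$, the natural maps induce isomorphisms
\begin{align*}
\rH^i(\cX,\overline\Lambda^{\geq p}(m\cD))&\xrightarrow{\sim}F^{p-m}\cH^i,\\
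\rH^i(X,\Omega^{\geq p}_X(\log D)(mD))&\xrightarrow{\sim}F^{p-m}\rH^i_{\dR}(U).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $R$; the arguments over its quotients are identical.
In local coordinates in which $\cD=\{s=0\}$, we have
\[
\overline\Lambda(w\cD)/\overline\Lambda((w-1)\cD)=s^{-w}\bigl(\Omega^\bullet_{\cD/R}\oplus\dlog s\wedge\Omega^{\bullet-1}_{\cD/R}\bigr).
\]
This is a shifted cone of the multiplication by $-w$ on $\Omega^\bullet_{\cD/R}$, so it is acyclic for $w\geq1$.
This proves (1).

The case $m=0$ of (2) is the degeneration of the Hodge spectral sequence, so we assume \eqref{eq:V}.
For $l\in\Z$, let $P_l$ be the complex whose term of degree $a$ is $\Omega^a_{\cX/R}((a-l+1)\cD)$ if $a\geq l$, and zero otherwise.
We claim that the inclusion
\begin{equation}\label{eq:pole}
\overline\Lambda^{\geq p}(m\cD)\to P_{p-m}^{\geq p}
\end{equation}
is a quasi-isomorphism.
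Filter the target by its intersections with $\overline\Lambda(w\cD)$ for $w\geq m$.
The step $w=m$ is the source.
For $w>m$, the graded piece is locally a shifted cone of the multiplication by $-w$ on $\Omega_{\cD/R}^{\geq p+w-m-1}$, which proves the claim.

Applying \eqref{eq:pole} to $(p,m)=(l,0)$ if $l\geq0$, and to $(p,m)=(0,-l)$ if $l<0$, we obtain $\rH^i(\cX,P_l)=F^l\cH^i$ for all $l$.
The complex $P_{p-m}/P_{p-m}^{\geq p}$ is concentrated in degrees $<p$, and its terms have no higher cohomology by \eqref{eq:V} and base change.
Hence $\rH^i(\cX,P_{p-m}^{\geq p})\to\rH^i(\cX,P_{p-m})$ is bijective for $i>p$.
\end{proof}

Let $\overline L_{r,n}$ be the image of $\sum_{j\geq0}t^j\overline\Lambda(m_j\cD)$ in $\overline W/t^n\overline W$, where $\overline W=\bigcup_m\overline\Lambda(m\cD)$.
By Lemma \ref{lem:pole} (1), the cohomology of $\overline W/t^n\overline W$ is $\cH^*/t^n\cH^*$.
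We set
\[
F_r^p\cH^i=\sum_{j\geq0}t^jF^{p-m_j}\cH^i.
\]

\begin{lemma}\label{lem:lattice}
Suppose that $r=\infty$ or that \eqref{eq:V} holds.
For $i>p\geq0$, the map $\rH^i(X,\overline L_{r,n}^{\geq p})\to\cH^i/t^n\cH^i$ is injective, and its image is the image of $F^p_r\cH^i$.
\end{lemma}

\begin{proof}
Put $e=\sum_{j=0}^{n-1}\dim_kF^{p-m_j}\rH^i_{\dR}(U)$.
As in \eqref{eq:filtration}, the complex $\overline L_{r,n}^{\geq p}$ has a filtration with graded pieces $\Omega^{\geq p}_X(\log D)(m_jD)$ for $0\leq j<n$.
By Lemma \ref{lem:pole} (2), the source of our map therefore has dimension at most $e$.
By the same lemma, applied to the complexes $t^j\overline\Lambda^{\geq p}(m_j\cD)$, its image contains the image of $F^p_r\cH^i$.
The latter has dimension $e$, since the Hodge filtration consists of direct summands.
\end{proof}

\subsection{Relation with the Gauss--Manin connection}

\begin{proposition}\label{prop:GM}
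Suppose that $r=\infty$ or that \eqref{eq:V} holds.
Then $\ob_{r,n}(\alpha)=0$ if and only if $\widetilde\alpha\in F^q_r\cH^{2q}+t^n\cH^{2q}$.
\end{proposition}

\begin{proof}
Locally we have $\Lambda^a=\overline\Lambda^a\oplus\dlog t\wedge\overline\Lambda^{a-1}$ as $\cO_\cX$-modules.
Thus there is an exact sequence
\begin{equation}\label{eq:KO}
0\to\overline L_{r,n}^{\geq q-1}[-1]\xrightarrow{\dlog t\wedge}L_{r,n}^{\geq q}\to\overline L_{r,n}^{\geq q}\to0.
\end{equation}
It maps to the analogous sequence for $W/t^nW$, whose connecting map on $\cH^{2q}/t^n\cH^{2q}$ is $t\nabla_{\partial_t}$ up to sign \cite{KO}.
As $\cH^{2q}$ has a basis of horizontal sections, the kernel of this operator consists of the classes of the horizontal sections.

Suppose that $\ob_{r,n}(\alpha)=0$.
Then $\alpha$ lifts to $\rH^{2q}(X,M_{r,n}^{\geq q})$.
The image of the lift in $\cH^{2q}/t^n\cH^{2q}$ is killed by $t\nabla_{\partial_t}$ and reduces to $\alpha$, so it is the class of $\widetilde\alpha$.
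It comes from $F^q_r\cH^{2q}$ by Lemma \ref{lem:lattice}.

Conversely, suppose that $\widetilde\alpha\in F^q_r\cH^{2q}+t^n\cH^{2q}$.
By Lemma \ref{lem:lattice} with $p=q$, the class of $\widetilde\alpha$ comes from $\rH^{2q}(X,\overline L_{r,n}^{\geq q})$.
By the injectivity in the same lemma with $p=q-1$, the connecting map of \eqref{eq:KO} kills it.
So it lifts to some $\gamma\in\rH^{2q}(X,L_{r,n}^{\geq q})$.
In terms of \eqref{eq:three}, the image of $\gamma$ in $\rH^{2q}(X,(\Lambda/t\Lambda)^{\geq q})$ is $\alpha+\dlog t\wedge\beta$ with $\beta\in F^{q-1}\rH^{2q-1}_{\dR}(U)$.
Since $\beta$ lifts to $\rH^{2q-1}(\cX,\overline\Lambda^{\geq q-1})$, we can modify $\gamma$ so that $\beta=0$.
Then $\alpha$ is killed by the connecting map attached to $I_{r,n}^{\geq q}\subset L_{r,n}^{\geq q}$.
By \eqref{eq:three}, this means that $\ob_{r,n}(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
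Let $S=\bigcup_{m=1}^{\mu}\frac1m\Z$.
Apply Lemma \ref{lem:finite} with $n=\lfloor r\mu\rfloor+1$.
For $j<n$ we have $m_j<\mu$.
Hence $n$ and $m_1,\dots,m_{n-1}$ are determined by the set of pairs of integers $(j,m)$ with $1\leq m\leq\mu$ and $rm<j$.
This set is constant on each interval $[r_1,r_2)$ between consecutive elements of $S$.
Moreover, $\alpha$ is $r$-Hodge for $r<1/\mu$, since $I_{r,1}=0$, and the property is preserved when $r$ decreases.
This proves the existence of $h(\alpha)$, and also (1).

By Proposition \ref{prop:GM}, we have $\ob_{\infty,n}(\alpha)=0$ if and only if $n\leq\nu_1(\alpha)$.
If $r<\nu_1(\alpha)/\mu$, this applies to $n=\lfloor r\mu\rfloor+1$, so $\ob_{r,n}(\alpha)=0$ and $\alpha$ is $r$-Hodge.
If $r=\nu_1(\alpha)<\infty$, then $m_j(r)=0$ for $j\leq r$, so $\ob_{r,r+1}(\alpha)=\ob_{\infty,r+1}(\alpha)\neq0$.
This proves (2).

For (3), choose a splitting $\cH^{2q}=\bigoplus_p\cH_p$ of the Hodge filtration.
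Since $m_j\geq i$ is equivalent to $j>ri$ for $i\geq1$, we have
\[
F^q_r\cH^{2q}=F^q\cH^{2q}\oplus\bigoplus_{i=1}^qt^{\lfloor ri\rfloor+1}\cH_{q-i}.
\]
By Proposition \ref{prop:GM}, $\alpha$ is $r$-Hodge if and only if the component of $\widetilde\alpha$ in $\cH_{q-i}$ has order $>ri$ for $1\leq i\leq q$.
Now $\nu_i(\alpha)$ is the least order of the components in $\cH_{q-i'}$ for $i'\geq i$.
So this condition says that $\nu_i(\alpha)>ri$ for all $i$.
\end{proof}

\part{Extension of vector bundles}

\section{Lifting classes in $K$-theory}

\subsection{The affinoids $V_r$}

Choose $e\geq1$ such that $e\cD$ is very ample, and an embedding $\cX\subset\PP^N_R$ for which $e\cD$ is cut out by the hyperplane at infinity.
Then $V_r$ is the intersection of $\cU_K^{\an}$ with the closed polydisc of radius $|t|^{-er}$.
In particular, it is a smooth affinoid of dimension $d$.
We have $\cO(V_0)=B_0[1/t]$, where $B_0$ is the $t$-adic completion of $\cO(\cU)$.

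\begin{lemma}\label{lem:V0}
The maps $K_0(U)\leftarrow K_0(B_0)\to K_0(V_0)$ are isomorphisms.
\end{lemma}

\begin{proof}
Let $i\colon U\to\Spec B_0$ be the inclusion.
The map $i^*$ is bijective because $B_0$ is complete.
Since $B_0$ is regular, $K_0(V_0)$ is the cokernel of $i_*\colon K_0(U)\to K_0(B_0)$.
The normal bundle of $i$ is trivial, so $i^*i_*=0$ and hence $i_*=0$.
\end{proof}

\begin{remark}\label{rem:bundles}
Over a commutative noetherian ring of dimension $d$, a $K_0$-class of rank $>d$ is represented by a projective module, unique up to isomorphism, by the theorems of Serre and Bass \cite[Chapter IV]{Bass}.
Therefore the lift to $V_0$ of a bundle on $U$ of rank $>d$ extends to $V_r$ if and only if its class does.
\end{remark}

\subsection{Infinitesimal lifting}

\begin{proposition}\label{prop:formal}
Let $Y$ be a smooth projective $k$-scheme.
Let $Y=Y_1\subset Y_2\subset\cdots$ be a system of thickenings over $k$ which is Zariski locally isomorphic to $\{Y\times\Spec k[u]/(u^n)\}_n$.
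For $\eta\in K_0(Y)$, the following conditions are equivalent:
\begin{enumerate}
\item For every $n$, the class $\eta$ lifts to $K_0(Y_n)$.
\item For all $n,q\geq1$, the class $\ch_q\eta\in\rH^{2q}(Y,\Omega_Y^{\geq q})$ lifts to $\rH^{2q}(Y,\Omega_{Y_n}^{\geq q})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow \cite{Mor}.
Since $k$ is algebraic over $\Q$, differential forms and cyclic homology over $k$ agree with those over $\Q$.
For a $k$-scheme $T$ of finite type, there are natural maps
\[
K(T)\to\HN(T)\to\DR(T):=\prod_{q\in\Z}\mathrm{R}\Gamma(T,\Omega_T^{\geq q})[2q].
\]
The first is the Chern character to negative cyclic homology.
The second comes from the map of mixed complexes $a_0\otimes\dots\otimes a_i\mapsto a_0\,da_1\cdots da_i/i!$.
For $T=Y$, the composite sends $\eta$ to $(\ch_q\eta)_q$, up to nonzero normalizing constants \cite{Wei}.
This proves that (1) implies (2).

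For the converse, we use two theorems.
First, the Chern character is an equivalence $K(A,J)\simeq\HN(A,J)$ for a nilpotent ideal $J$ of a $\Q$-algebra $A$ \cite{Goo}, \cite{CW}.
By Zariski descent, we get $K(Y_n,Y)\simeq\HN(Y_n,Y)$.
Second, for an ideal $J$ of a smooth $k$-algebra $A$, the map
\[
\{\mathrm{HH}_i(A/J^n)\}_n\to\{\Omega^i_{A/J^n}\}_n
\]
is an isomorphism of pro-groups for each $i$ \cite{CHW}, \cite{Mor}.
By Connes' exact sequence, the above map of mixed complexes then induces a pro-isomorphism on each cyclic homology group.

Now restrict the pair $(Y_n,Y)$ to an affine open set on which the system is a product.
The relative periodic homology vanishes for both mixed complexes: for the first by nil-invariance, and for the second because the contraction with $u\partial_u$ shows that $\ker(\Omega^\bullet_{Y_n}\to\Omega^\bullet_Y)$ is acyclic.
So on both sides the relative negative cyclic homology is a shift of the relative cyclic homology.
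By Mayer--Vietoris, we conclude that
\[
\{K_{-1}(Y_n,Y)\}_n\to\Bigl\{\bigoplus_{q\geq1}\rH^{2q+1}\bigl(Y,\ker(\Omega^{\geq q}_{Y_n}\to\Omega^{\geq q}_Y)\bigr)\Bigr\}_n
\]
is an isomorphism of pro-groups.
The boundaries of $\eta$ form a compatible system on the left.
Under (2) its image on the right is zero, so the system itself is zero.
This is (1).
\end{proof}

\subsection{Algebraization over an affinoid}

The following is a form of the comparison between $K_0$ and continuous $K_0$ of an affinoid (cf.\ \cite{KST19}).
We include a proof.

\begin{proposition}\label{prop:alg}
Let $B$ be a noetherian ring which is complete with respect to an element $t$.
Let $\cY\to\Spec B$ be a proper morphism which is an isomorphism over $B[1/t]$.
Then $K_0(\cY)\to\{K_0(\cY/t^n)\}_n$ is an isomorphism of pro-groups.
\end{proposition}

\begin{lemma}[cf.\ \cite{Dri}]\label{lem:K-1}
The map $K_{-1}(B)\to K_{-1}(B/t)$ is injective.
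\end{lemma}

\begin{proof}
Let $CB$ be the ring of infinite matrices over $B$ with finitely many nonzero entries in each row and column, and let $\Sigma B$ be its quotient by the ideal of finite matrices.
Then $K_0(CB)=0$ and $K_{-1}(B)=K_0(\Sigma B)$ \cite{Wag}.
We have $\Sigma(B/t)=\Sigma B/t\Sigma B$, and elementary matrices lift along surjections.
Hence an element of the kernel can be written as $[e]-[e_0]$, where $e_0$ is a diagonal matrix with entries $0$ and $1$, and $e$ is an idempotent matrix over $\Sigma B$ congruent to $e_0$ modulo $t$.

Lift $e$ to a matrix $x$ over $CB$ congruent to $e_0$ modulo $t$.
Then $z=x^2-x$ is a finite matrix with entries in $tB$.
Let $\phi\in T\Z[[T]]$ be the solution of $\phi-\phi^2=T/(1+4T)$.
The series $\phi(z)$ converges to a finite matrix commuting with $x$, and $x+(1-2x)\phi(z)$ is an idempotent lifting $e$.
So both $[e]$ and $[e_0]$ come from $K_0(CB)=0$.
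\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Pro-cdh descent \cite[Theorem A]{KST18} provides an exact sequence of pro-groups
\begin{multline*}
K_0(B)\to K_0(\cY)\oplus\{K_0(B/t^n)\}_n\to\{K_0(\cY/t^n)\}_n\\
\to K_{-1}(B)\to K_{-1}(\cY)\oplus\{K_{-1}(B/t^n)\}_n.
\end{multline*}
The last map is injective by Lemma \ref{lem:K-1}, and $K_0(B)\to K_0(B/t^n)$ is bijective by completeness.
The claim follows.
\end{proof}

\section{The radius of overconvergence}

In this section, we prove the following result, where $h$ is as in Theorem \ref{thm:hodge}.

\begin{theorem}\label{thm:radius}
For any $\xi\in K_0(U)$, we have $\rho(\xi)=\min_{q\geq1}h(\ch_q\xi)$.
\end{theorem}

\subsection{Reduction to radius one}

We fix positive integers $a,b$, and put $c=a/b$ and $R'=k[[\tau]]$ with $\tau^b=t$.
We use the covering construction of Bloch--Gieseker \cite{BG} and Kawamata \cite{Kaw}.

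\begin{lemma}\label{lem:cover}
There are a smooth projective $R'$-scheme $\cX'$ and a finite flat $R$-morphism $f\colon\cX'\to\cX$ of degree $\delta=a^{2d+1}b$ such that $f^*\cD=a\cD'$ for a divisor $\cD'$ which is smooth over $R'$.
\end{lemma}

\begin{proof}
Write $\cO(\cD)=\mathcal{L}_1\otimes\mathcal{L}_2^{-1}$ with $\mathcal{L}_1$, $\mathcal{L}_2$ very ample.
By Bertini's theorem on the special fiber, we can choose $d+1$ sections of each $\mathcal{L}_i$ whose zero loci, together with $\cD$, form a relative simple normal crossing divisor.
They define a morphism $\cX\to\PP^d\times\PP^d$.
Pull back the endomorphism of $\PP^d\times\PP^d$ which raises all coordinates to the $a$-th power.
This gives a cover of degree $a^{2d}$, obtained \'etale locally by extracting roots of units and of coordinates other than the equation of $\cD$.
So the cover and the inverse image of $\cD$ are smooth over $R$.
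On the cover, $\cO(\cD)$ has an $a$-th root.
Take the corresponding cyclic cover of degree $a$ branched along the inverse image of $\cD$, and extend scalars to $R'$.
\end{proof}

We write $X'$, $D'$, $\cU'$, $U'$, $B_0'$, $\Lambda'$, $W'$ for the objects attached to $(\cX',\cD')$ over $R'$.
On the other hand, we put $V'_r=f^{-1}(V_r)$.

Let $\cZ$ be the blow-up of $\cX'$ along $D'$, and let $Y\cong X'$ be the strict transform of $X'$.
It is contained in the complement $\cZ^\circ$ of the strict transform of $\cD'$.
The scheme $\cZ^\circ$ is regular and affine over $\cX'$: if $\sigma$ is a local equation of $\cD'$, then
\[
\cO_{\cZ^\circ}=\cO_{\cX'}[u]/(\sigma u-\tau),\qquad Y=\{u=0\}.
\]
The generic fiber of the $\tau$-adic completion of $\cZ^\circ$ is $\{|\sigma|\geq|\tau|\}=V'_c$.
For $r<c$, the points of $V'_r$ satisfy $|u|<1$, so they specialize into $Y$.

Let $Y_n=\{u^n=0\}$.
Since $Y$ is a Cartier divisor which is smooth over $k$, the system $(Y_n)$ satisfies the hypothesis of Proposition \ref{prop:formal}.
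We regard $\Omega^\bullet_{\cZ^\circ}$ as a subcomplex of $W'$.
Its image in $W'/\tau^nW'$ is $\Omega^\bullet_{Y_n}$.
Indeed, this is clear over $U'$, and the local product structure shows that $\Omega^\bullet_{Y_n}$ has no sections supported on $D'$.

Since $f$ is generically \'etale, there is a trace map $\Tr$ on rational differential forms.
It commutes with $d$ and satisfies $\Tr\circ f^*=\delta$.

\begin{lemma}\label{lem:compare}
Let $n\geq1$.
\begin{enumerate}
\item The pullback induces a map $N_{c,n}\to f_*\Omega^\bullet_{Y_{bn}}$, which lifts $f^*\colon\Omega^\bullet_X\to f_*\Omega^\bullet_{X'}$.
\item For $0<r<c$, the trace induces a map $f_*\Omega^\bullet_{Y_{bn}}\to M_{r,n}$.
It lifts a map $f_*\Omega^\bullet_{X'}\to\Omega^\bullet_X(\log D)$ whose composite with $f^*$ is the multiplication by $\delta$ over $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\geq1$ and $m=m_j(c)$.
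Up to a unit, the pullback of $t^js^{-m}$ is $\sigma^{bj-am}u^{bj}$.
This is divisible by $\sigma u$, because $cm<j$.
The sections of $\Lambda$ pull back to forms with logarithmic poles along $\sigma u=0$, and these become regular after multiplication by $\sigma u$.
Hence $f^*N_c\subset\Omega^\bullet_{\cZ^\circ}$.
Since $f^*(t^nW)\subset\tau^{bn}W'$, we obtain the desired map.

(2) We claim that, for $i,l\geq0$,
\begin{equation}\label{eq:trace}
\Tr(\Omega^\bullet_{\cX'})\subset\Omega^\bullet_\cX,\qquad
\Tr(\tau^i\Lambda'(l\cD'))\subset t^{\lceil i/b\rceil}\Lambda(\lfloor l/a\rfloor\cD).
\end{equation}
The targets are locally free, so we may check this over the strict henselization at a point of codimension one.
There $f$ is a disjoint union of covers $y^e=x$, where $x$ is a uniformizer.
For such a cover, the forms with logarithmic poles along $y=0$ are generated by the pullbacks of those along $x=0$, and $\Tr(y^i\cO)\subset x^{\lceil i/e\rceil}\cO$ for all $i\in\Z$.
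This gives the second inclusion at the generic points of $X$ and $\cD$.
A regular form is the sum of a linear combination of pullbacks of regular forms and of $y$ times a logarithmic form, so its trace is regular.
This gives the first inclusion, and the second one at the remaining points.

Since $u=\tau/\sigma$ and $u^{i-1}du=u^i\dlog u$, we have
\[
\Omega^\bullet_{\cZ^\circ}\subset\Omega^\bullet_{\cX'}+\sum_{i\geq1}\tau^i\Lambda'(i\cD').
\]
For $i\geq1$ we have $r\lfloor i/a\rfloor<i/b\leq\lceil i/b\rceil$.
Therefore \eqref{eq:trace} gives $\Tr(\Omega^\bullet_{\cZ^\circ})\subset M_r$.
It also gives $\Tr(\tau^{bn}W')\subset t^nW$ and $\Tr(\tau W')\subset tW$.
These inclusions define the two maps in the statement.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lem:necessary}
Suppose that $\xi\in K_0(U)$ extends to $V_c$.
Then $\ch_q\xi$ is $r$-Hodge for all $q\geq1$ and $0<r<c$.
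\end{lemma}

\begin{proof}
Pull back an extension of $\xi$ to $V'_c$, and write it as a difference of vector bundles.
These extend to coherent sheaves on the $\tau$-adic completion of $\cZ^\circ$ \cite[\S5]{BL}.
As this formal scheme is regular, the two sheaves are perfect complexes.
The difference of their derived restrictions to $Y_n$ is a class $\eta_n\in K_0(Y_n)$, and each $\eta_n$ lifts $\eta=\eta_1\in K_0(X')$.
By Lemma \ref{lem:V0} for $\cU'$, we have $\eta|_{U'}=f^*\xi$.

By Proposition \ref{prop:formal}, the class $\ch_q\eta$ lifts to $\rH^{2q}(Y,\Omega^{\geq q}_{Y_{bn}})$ for every $n$.
Applying Lemma \ref{lem:compare} (2), we get a class in $\rH^{2q}(X,M_{r,n}^{\geq q})$ whose image in $\rH^{2q}_{\dR}(U)$ is $\Tr f^*\ch_q\xi=\delta\ch_q\xi$.
Hence $\ob_{r,n}(\ch_q\xi)=0$.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{lem:sufficient}
Let $\xi\in K_0(U)$, and suppose that $\ch_q\xi$ is $c$-Hodge for all $q\geq1$.
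Then $\delta^{d+1}\xi$ extends to $V_r$ for every rational $r$ with $0\leq r<c$.
\end{lemma}

\begin{proof}
Choose $\overline\xi\in K_0(X)$ restricting to $\xi$, and put $\eta=f^*\overline\xi\in K_0(Y)$.
By \eqref{eq:three}, the connecting map of
\[
0\to I_{c,n}^{\geq q}\to N_{c,n}^{\geq q}\to\Omega_X^{\geq q}\to0
\]
sends $\ch_q\overline\xi$ to $\ob_{c,n}(\ch_q\xi)=0$.
So $\ch_q\overline\xi$ lifts to $\rH^{2q}(X,N_{c,n}^{\geq q})$ for every $n$.
By Lemma \ref{lem:compare} (1) and Proposition \ref{prop:formal}, the class $\eta$ lifts to every $K_0(Y_n)$.

Next, we show that $f^*\xi$ extends to $V'_r$.
Choose a flat $R'$-algebra $B$, topologically of finite type, with $B[1/t]=\cO(V'_r)$.
Let $\cY\subset\cZ\times_{R'}\Spec B$ be the schematic closure of the graph of $\Spec B[1/t]\to\cU'\subset\cZ$.
It is proper over $B$, and isomorphic to $\Spec B$ after inverting $t$.
It is also flat over $R'$, so every closed point of its special fiber is the specialization of a point of $V'_r$ \cite[\S3]{BL}.
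Hence the special fiber maps set-theoretically into $Y$.

By Proposition \ref{prop:alg}, there is an $l$ such that the image of $K_0(\cY/t^l)$ in $K_0(\cY/t)$ is contained in the image of $K_0(\cY)$.
The map $\cY/t^l\to\cZ$ factors through some $Y_n$.
Pulling back a lift of $\eta$ to this $Y_n$, we obtain a class $\zeta\in K_0(\cY)$ whose restriction to the reduced special fiber is the pullback of $\eta$.

The restriction map $\cO(V'_r)\to\cO(V'_0)$ sends $B$ into the ring of power-bounded elements, which is $B'_0$.
Together with $\Spec B'_0\to\cU'\subset\cZ$, it defines a map $\Spec B'_0\to\cY$.
The pullback of $\zeta$ along this map restricts to $\eta|_{U'}=f^*\xi$ on $U'$.
Thus the image $\zeta_r\in K_0(V'_r)$ of $\zeta$ extends $f^*\xi$.

Finally, $f_*\zeta_r\in K_0(V_r)$ extends $[f_*\cO]\cdot\xi$ by the projection formula.
In $K_0(\cU_K)$ we have $([f_*\cO]-\delta)^{d+1}=0$, so there is a $\theta\in K_0(\cU_K)$ with $\theta\cdot[f_*\cO]=\delta^{d+1}$.
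Then $\theta\cdot f_*\zeta_r$ extends $\delta^{d+1}\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Put $h=\min_qh(\ch_q\xi)$.
If $0<r<\rho(\xi)$, then $\xi$ extends to $V_c$ for some rational $c>r$, so $r<h$ by Lemma \ref{lem:necessary}.
This shows that $\rho(\xi)\leq h$.

Conversely, let $r<h$ be a positive rational number.
Choose positive integers $a,b$ with $r<a/b<h$.
The quotients of positive integers congruent to $1$ modulo $ab$ are dense in $\mathbb{R}_{>0}$.
So we can also choose $a',b'$ with $r<a'/b'<h$ and with $a'b'$ prime to $ab$.
The degrees $\delta$ and $\delta'$ of the corresponding covers are coprime.
By Lemma \ref{lem:sufficient}, both $\delta^{d+1}\xi$ and $(\delta')^{d+1}\xi$ extend to $V_r$, and hence so does $\xi$.
This shows that $\rho(\xi)\geq h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-1} and \ref{main-2}]
Combine Theorem \ref{thm:radius} with Theorem \ref{thm:hodge}.
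\end{proof}

\section{Examples and complements}

\subsection{Lines on surfaces}

\begin{example}\label{ex:line}
Let $X=\{P=0\}\subset\PP^3_k$ be a smooth surface of degree $e\geq4$ containing a line $C$, and let $D=\{s=0\}$ be a smooth plane section.
For a general form $Q$ of degree $e$, put $\cX=\{P+tQ=0\}$ and $\cD=\{s=0\}$.
We claim that the class $\xi$ of $\cO_X(C)|_U$ satisfies
\[
\nu(\xi)=1,\qquad\rho(\xi)=\frac1{e-3}.
\]
We can take $\mu=e-3$, so $\rho(\xi)\geq1/(e-3)$ by Theorem \ref{main-2} (3).

Using the map $\dlog\colon\cO^\times[-1]\to\Omega^{\geq1}$ and Lemma \ref{lem:graded}, we see that $\ob_{\infty,2}(\ch_1\xi)\in\rH^2(X,\cO_X)$ is, up to sign, the first order obstruction to deforming $\cO_X(C)$.
This is the image of $Q|_C$ under
\[
\rH^0(C,\cO_C(e))\to\rH^1(C,\mathrm{N}_{C/X})\to\rH^2(X,\cO_X).
\]
The first map is surjective, since $\rH^1(C,\mathrm{N}_{C/\PP^3})=0$.
The second is dual to the restriction $\rH^0(X,\cO(e-4))\to\rH^0(C,\cO(e-4))$.
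As $C\not\subset D$ and $Q$ is general, the obstruction pairs nontrivially with $s^{e-4}$.
In other words, its image in $\rH^2(X,\cO_X((e-4)D))$ is nonzero.
For $r=1/(e-3)$ we have $m_1(r)=e-4$, so this image is $\ob_{r,2}(\ch_1\xi)$.
The claim now follows from Proposition \ref{prop:GM} and Theorem \ref{main-2} (1).
\end{example}

\subsection{Classes which remain Hodge}\label{subsec:infinite}

In this subsection, $R$ may also be a complete discrete valuation ring of mixed characteristic with perfect residue field and uniformizer $t$.
The definition of $V_r$ and Lemma \ref{lem:V0} apply without change.
We say that $\overline\xi\in K_0(X)$ \emph{remains Hodge} if, for all $q$, its $q$-th Chern character is carried into $F^q\rH^{2q}_{\dR}(\cX_K)$ by horizontal transport (in equal characteristic) or by the Berthelot--Ogus isomorphism (in mixed characteristic).
The variational Hodge conjecture predicts that the transported classes are then algebraic.
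Away from $\cD$, there is the following analytic statement.

\begin{theorem}
Suppose that $\overline\xi\in K_0(X)$ remains Hodge.
Then there are an integer $N\geq1$ and a vector bundle on $\cU_K^{\an}$ whose class in $K_0(V_0)=K_0(U)$ differs from $N\overline\xi|_U$ by a multiple of $[\cO_U]$.
\end{theorem}

\begin{proof}
A positive multiple $N\overline\xi$ lifts to $\varprojlim_nK_0(\cX/t^n)$, by \cite{Mor} in equal characteristic and by \cite{AMMN} in mixed characteristic.
Adding a trivial class, we may assume that the lift has rank $>d$.

For each integer $r\geq0$, let $B_r\subset\cO(V_r)$ be the image of the ring of power-bounded functions on the polydisc which defines $V_r$.
Let $\cY_r\subset\cX\times_R\Spec B_r$ be the closure of the graph of $\Spec\cO(V_r)\to\cX$.
We have $\cY_0=\Spec B_0$, and there are $\cX$-morphisms $\cY_r\to\cY_{r+1}$.
By Proposition \ref{prop:alg}, we have $K_0(\cY_r)=\varprojlim_nK_0(\cY_r/t^n)$.
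So the lift pulls back to a compatible system of classes in $K_0(\cY_r)$, and hence in $K_0(V_r)$.
By Remark \ref{rem:bundles}, these classes are represented by bundles $E_r$ with $E_{r+1}|_{V_r}\cong E_r$.
Gluing the $E_r$ gives the desired bundle.
\end{proof}

\end{document}
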